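\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\step}[2]{\overset{\rm (#1)}{#2}}
\renewcommand{\hat}{\widehat}

\title{Optimal prediction of Markov chains without universal compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of predicting the next state of a stationary $k$-state Markov chain from
its first $n$ states. Han, Jana, and Wu proved that the minimax Kullback-Leibler risk is
$\Theta(\frac{k^2}{n}\log\frac{n}{k^2})$ for $3\le k\le O(\sqrt n)$, even for irreducible
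reversible chains, by reducing both bounds to the redundancy of Markov sources. We give a short
and elementary proof that uses no redundancy, mutual information, or spectral estimates. The upper
bound comes from permuting the loops of the trajectory, and the lower bound from estimating the
bias of a single coin. The proof also shows that the ordinary add-one estimator attains the
optimal rate, which answers a question of the same authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How well can the next symbol of a sequence be predicted when the data are dependent and may mix
arbitrarily slowly? The basic model for this question is a stationary Markov chain
$X_1,X_2,\dots$ on $[k]\triangleq\{1,\dots,k\}$ whose transition matrix $M$ and stationary
distribution $\pi$ are unknown. From $X^n\triangleq(X_1,\dots,X_n)$ one forms an estimate
$\hat M$ of $M$, and is charged the Kullback-Leibler (KL) divergence in the row of the current
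state. The minimax risk is
\begin{equation}
\Risk_{k,n}\triangleq\inf_{\hat M}\sup_{\pi,M}\EE\big[D(M(\cdot|X_n)\,\|\,\hat M(\cdot|X_n))\big],
\label{eq:risk}
\end{equation}
where $\hat M$ ranges over stochastic matrices depending on $X^n$, and $(\pi,M)$ over all pairs
with $\pi M=\pi$. We write $\Risk^{\sf rev}_{k,n}\le\Risk_{k,n}$ for the same quantity with the
supremum limited to irreducible reversible chains. Our purpose is to give a simple proof of the
following result of Han, Jana, and Wu.

\begin{theorem}[{\cite[Theorem 1]{HJW21}}]
\label{thm:main}
For some universal constant $C>0$ and all $3\le k\le\sqrt n/C$,
\[
\frac{k^2}{Cn}\log\frac{n}{k^2}\le\Risk^{\sf rev}_{k,n}\le\Risk_{k,n}\le\frac{Ck^2}{n}\log\frac{n}{k^2}.
\]
\end{theorem}

We prove it in an explicit form, with the \emph{add-one estimator} as the predictor:
\begin{equation}
\hat M^{+1}(j|i)\triangleq\frac{N_{ij}+1}{N_i+k},\qquad
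N_{ij}\triangleq\sum_{t=1}^{n-1}\indc{X_t=i,\,X_{t+1}=j},\qquad
N_i\triangleq\sum_{t=1}^{n-1}\indc{X_t=i}.
\label{eq:addone}
\end{equation}

\begin{theorem}[Explicit bounds]
\label{thm:explicit}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For $k\ge2$ and every stationary Markov chain on $[k]$,
\[
\EE\big[D(M(\cdot|X_n)\,\|\,\hat M^{+1}(\cdot|X_n))\big]
\le\frac{k^2}{n}\log\Big(1+\frac{n}{k^2}\Big)+\log\Big(1+\frac{k^2}{n}\Big).
\]
\item[(ii)] For $k\ge3$,
$\displaystyle\ \Risk^{\sf rev}_{k,n}\ge\frac{k^2}{522\,n}\log\Big(1+\frac{n}{k^2}\Big)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows with $C=522$. Indeed, if $x=n/k^2\ge3$, then the bound in (i) is
at most $\frac{\log(1+x)+1}{x}\le\frac{3\log x}{x}$, and the bound in (ii) is at least
$\frac{\log x}{522x}$.

\begin{remark}
The predictor of \cite{HJW21} averages $n$ add-one estimators, one for each suffix of the
trajectory. Whether \eqref{eq:addone} alone is rate-optimal was left open in
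\cite[Remark 1]{HJW21}. Theorem~\ref{thm:explicit} shows that it is for $k\ge3$ in the range of
Theorem~\ref{thm:main}. We are not aware of an earlier proof of this fact.
\end{remark}

\subsection{Proof techniques}

Both halves of the proof in \cite{HJW21} pass through the redundancy of universal compression.
For the upper bound, the risk of the averaged predictor is bounded by the redundancy of the
add-one code, which is then estimated by counting types. For the lower bound, the Bayes risk is
converted into a mutual information. This is bounded through differential entropy and an auxiliary
estimator of the transition matrix, whose variance is controlled by the spectral gap bounds of
\cite{P15,TJW18}.

We work with the risk directly. For the upper bound, we cut the trajectory into loops at its final
state. The loops are exchangeable, and this yields
\begin{equation}
\EE\big[D(M(\cdot|X_n)\,\|\,\hat M^{+1}(\cdot|X_n))\big]\le\EE\log\Big(1+\frac{k-1}{N_{X_n}+1}\Big).
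\label{eq:key}
\end{equation}
The right side is the classical bound for iid data, with the sample size replaced by the number of
earlier visits to the current state. A pigeonhole argument shows that this number is rarely small.

For the lower bound, we use a chain that is driven by about $k^2$ coins of unknown bias, in which
the choice of the coin to be tossed does not depend on the biases. Predicting the next state then
requires estimating one coin from its own past tosses, and the Bayes risk of that problem has a
closed form. In both bounds the logarithm is a harmonic sum over the amount of relevant data.

\subsection{Related work}

The risk \eqref{eq:risk} was introduced in \cite{FOPS16}, where the rate
$\Theta(\frac{\log\log n}{n})$ was found for $k=2$, and was studied for larger $k$ in
\cite{HOP18}. The compression method of \cite{HJW21} was later developed for hidden Markov and
renewal processes in \cite{HJiW24,CM26}.

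Our upper bound is modeled on the bound $\log(1+\frac{k-1}{n+1})$ for the add-one estimator with
iid data \cite{C97,MG22}. The exchangeability of loops is classical and underlies de Finetti's
theorem for Markov chains \cite{DF80}. The summation over the final loops in
Lemma~\ref{lmm:loops} is in the spirit of Kac's recurrence formula \cite{K47}.
Lemma~\ref{lmm:visits} is a variant, for later visits, of the bound on first visits in
\cite[Proposition 1.7]{NPZ17}.

The hard instance is essentially that of \cite[Section 3.2]{HJW21}. Both the rarely exited state
that randomizes the sample size and the $2\times2$ block pattern of the prior come from there.
Lemma~\ref{lmm:coin} is standard, and was used in \cite[Section 3.1]{HJW21} for $k=3$. What we add
is the observation that, under this block pattern, the problem for every $k$ splits into
independent coins. Everything needed, apart from textbook facts, is proved below.

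\subsection{Notations and preliminaries}

Logarithms are natural, and $D(P\|Q)=\sum_xP(x)\log\frac{P(x)}{Q(x)}$. We use Jensen's inequality,
the chain rule for KL divergence, and Pinsker's inequality in the form
$D(\mathrm{Bern}(p)\|\mathrm{Bern}(q))\ge2(p-q)^2$; see, e.g., \cite{CT06}.

\subsection{Organization}

Sections~\ref{sec:upper} and~\ref{sec:lower} prove parts (i) and (ii) of
Theorem~\ref{thm:explicit}, and can be read independently. Section~\ref{sec:discussion} comments
on the scope of the argument.

\section{Proof of the upper bound}
\label{sec:upper}

Fix a stationary chain with parameters $(\pi,M)$. The bound rests on two lemmas.

\begin{lemma}
\label{lmm:loops}
If $M(j|i)>0$, then
$\displaystyle\ \EE\Big[\frac{N_i+1}{N_{ij}+1}\indc{X_n=i}\Big]\le\frac{\pi_i}{M(j|i)}$.
\end{lemma}

\begin{lemma}
\label{lmm:visits}
For every real $x>0$, $\ \PP[N_{X_n}+1\le x]\le kx/n$.
\end{lemma}

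We first deduce Theorem~\ref{thm:explicit}(i). With $I=X_n$ and $J=X_{n+1}$, the risk of the
add-one estimator is
\[
\EE\log\frac{M(J|I)}{\hat M^{+1}(J|I)}
=\EE\log\frac{M(J|I)(N_I+1)}{N_{IJ}+1}+\EE\log\Big(1+\frac{k-1}{N_I+1}\Big).
\]
The first term on the right is nonpositive by Jensen's inequality, since Lemma~\ref{lmm:loops} gives
\[
\EE\Big[\frac{M(J|I)(N_I+1)}{N_{IJ}+1}\Big]
=\sum_{i,j}M(j|i)^2\,\EE\Big[\frac{N_i+1}{N_{ij}+1}\indc{X_n=i}\Big]
\le\sum_{i,j}\pi_iM(j|i)=1.
\]
This proves \eqref{eq:key}. Now put $W=k/(N_I+1)$ and $a=k^2/n$. By Lemma~\ref{lmm:visits},
$\PP[W\ge w]\le a/w$, so the risk is at most
\[
\EE\log(1+W)=\int_0^\infty\frac{\PP[W\ge w]}{1+w}\,dw
\le\int_0^a\frac{dw}{1+w}+\int_a^\infty\frac{a\,dw}{w(1+w)}
=\log(1+a)+a\log\Big(1+\frac1a\Big),
\]
as claimed. We now prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lmm:loops}]
A \emph{loop} is a path of one or more steps from $i$ to $i$ with no visit to $i$ in between. Call
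it \emph{marked} if its first step is $i\to j$. When $X_n=i$, the trajectory $X^n$ consists of the
path up to the first visit to $i$, followed by $N_i$ loops, of which $N_{ij}$ are marked. The
marked loops separate the unmarked ones into $N_{ij}+1$ runs, some possibly empty. Let $R$ be the
number of loops in the last run.

Reordering the loops does not change the probability of a trajectory. So given $X_n=i$, $N_i$, and
$N_{ij}$, all placements of the marked loops are equally likely, and each run contains on average
$\frac{N_i-N_{ij}}{N_{ij}+1}=\frac{N_i+1}{N_{ij}+1}-1$ loops. Hence
\begin{equation}
\EE\Big[\frac{N_i+1}{N_{ij}+1}\indc{X_n=i}\Big]=\EE\big[(R+1)\indc{X_n=i}\big]
=\sum_{r\ge0}\PP[X_n=i,\ R\ge r].
\label{eq:runs}
\end{equation}

The event $\{X_n=i,R\ge r\}$ says that $X^n$ ends with $r$ unmarked loops. Let $q(\ell)$ be the
product of the transition probabilities along a loop $\ell$. By stationarity, $X^n$ ends with
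given loops $\ell_1,\dots,\ell_r$ with probability $\pi_i\,q(\ell_1)\cdots q(\ell_r)$ if they fit
into $n-1$ steps, and with probability zero otherwise. The sum of $q(\ell)$ over unmarked loops is
the probability that the chain started at $i$ avoids $j$ in its first step and returns to $i$,
which is at most $1-M(j|i)$. Thus the $r$th term in \eqref{eq:runs} is at most
$\pi_i(1-M(j|i))^r$, and summing over $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:visits}]
For $t\in[n]$ let $V_t=\#\{s\le t:X_s=X_t\}$, so that $V_n=N_{X_n}+1$. By stationarity, $V_t$ has
the same law as $\#\{n-t<s\le n:X_s=X_n\}$, which is at most $V_n$. Also, each state accounts for
at most $x$ of the times $t$ with $V_t\le x$. Therefore
\[
n\,\PP[V_n\le x]\le\sum_{t=1}^n\PP[V_t\le x]=\EE\big[\#\{t\in[n]:V_t\le x\}\big]\le kx.\qedhere
\]
\end{proof}

\section{Proof of the lower bound}
\label{sec:lower}

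\subsection{Construction of the chain}

Let $m=\lfloor(k-1)/2\rfloor$, so that $k/4\le m\le k/2$ for $k\ge3$. Divide the states into a
block $B$ of size $2m$, identified with $[m]\times\{\pm1\}$, and a block $A$ containing the one or
two remaining states. The state $(u,\sigma)\in B$ has \emph{label} $u$ and \emph{sign} $\sigma$,
and the states of $A$ have label $0$. To each unordered pair $\{u,v\}$ with $u,v\in[m]$, where
$u=v$ is allowed, attach a coin with probability of heads $p_{\{u,v\}}\in(0,1)$. The chain moves
as follows.
\begin{itemize}
\item With probability $1/n$, it jumps to a uniformly random state of the other block.
\item Otherwise, if it is in $A$, it moves to a uniformly random state of $A$.
\item Otherwise, from $(u,\sigma)\in B$, it picks $v\in[m]$ uniformly and tosses the coin
$\{u,v\}$. It moves to $(v,-\sigma)$ on heads and to $(v,\sigma)$ on tails.
\end{itemize}
Let $\pi$ give mass $1/2$ to each block, spread uniformly. The transition matrix $M$ has positive
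entries and is symmetric within each block, and $\pi_xM(y|x)=1/(2n|A||B|)$ whenever $x$ and $y$ lie
in different blocks. So the chain is irreducible and reversible with stationary distribution $\pi$.

Draw the biases $p=(p_{\{u,v\}})$ independently and uniformly from $(0,1)$, start the chain from
$\pi$, and let $Z_t$ be the label of $X_t$. The key property is that \emph{the sequence of labels
is independent of $p$}, as is clear from the rules above.

\subsection{Reducing the Bayes prediction risk to a single coin}

\begin{lemma}
\label{lmm:coin}
A coin whose bias $\theta$ is uniform on $(0,1)$ is tossed $K$ times, where $K\ge0$ is fixed. Any
estimator $\hat\theta$ based on the tosses and on independent randomness satisfies
$\EE(\hat\theta-\theta)^2\ge\frac{1}{6(K+2)}$.
\end{lemma}

\begin{proof}
Given $H$ heads, the posterior is $\mathrm{Beta}(H+1,K-H+1)$. The best estimator is its mean
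$\frac{H+1}{K+2}$, whose error is $\frac{(H-K\theta)+(1-2\theta)}{K+2}$. This has second moment
\[
\frac{K\,\EE[\theta(1-\theta)]+\EE(1-2\theta)^2}{(K+2)^2}=\frac{K/6+1/3}{(K+2)^2}=\frac1{6(K+2)}.\qedhere
\]
\end{proof}

Let $G$ be the event that $X_n$ and $X_{n+1}$ both lie in $B$. On $G$, the step to be predicted
uses the coin $c=\{Z_n,Z_{n+1}\}$, which has already been tossed
\[
K\triangleq\#\{s\le n-1:\{Z_s,Z_{s+1}\}=c\}
\]
times. Note that $G$, $c$, and $K$ are determined by the labels $Z^{n+1}$.

\begin{lemma}
\label{lmm:reduction}
For every estimator $\hat M$, averaging over both $p$ and the trajectory,
\[
\EE\big[D(M(\cdot|X_n)\,\|\,\hat M(\cdot|X_n))\big]\ge\EE\Big[\frac{\mathbf 1_G}{3(K+2)}\Big].
\]
\end{lemma}

\begin{proof}
We may assume that $\hat M(\cdot|X_n)$ is always positive, since otherwise the risk is infinite.
Suppose $X_n=(u,\sigma)\in B$. Given that the next label is $v\in[m]$, the sign flips with
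probability $p_{\{u,v\}}$ under $M(\cdot|X_n)$, and with some probability
$\hat p_v=\hat p_v(X^n)$ under $\hat M(\cdot|X_n)$. Apply the chain rule, revealing the next label
first, and keep only the conditional divergences given $v\in[m]$. By Pinsker's inequality,
\[
D(M(\cdot|X_n)\,\|\,\hat M(\cdot|X_n))\ge2\sum_{v=1}^m\PP[Z_{n+1}=v\mid X^n,p]\,(p_{\{u,v\}}-\hat p_v)^2 .
\]
The risk is therefore at least $2\,\EE[(p_c-\hat p_{Z_{n+1}})^2\mathbf 1_G]$.

Now condition on a value of $Z^{n+1}$ for which $G$ holds. This fixes $c$ and $K$, and leaves the
biases independent and uniform. The trajectory $X^n$ is then determined by the $K$ tosses of the
coin $c$, the tosses of the other coins, the uniform choices of states in $A$, and the uniform
sign at the start of each stay in $B$. The last three are jointly independent of $p_c$ and of the
tosses of $c$. By Lemma~\ref{lmm:coin}, the conditional mean of $(p_c-\hat p_{Z_{n+1}})^2$ is at
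least $\frac1{6(K+2)}$.
\end{proof}

\subsection{Counting the tosses}

For $t=0,\dots,n-2$, let $E_t$ be the event that $X_1,\dots,X_{n-t-1}\in A$ and
$X_{n-t},\dots,X_{n+1}\in B$. These are disjoint subsets of $G$. Each prescribes the initial block
and a single jump at a given one of the $n$ steps, so
\begin{equation}
\PP[E_t]=\frac12\cdot\frac1n\Big(1-\frac1n\Big)^{n-1}\ge\frac1{2en}.
\label{eq:Et}
\end{equation}
Given $E_t$, the labels $Z_{n-t},\dots,Z_{n+1}$ are iid uniform on $[m]$, and only the $t$ indices
$s=n-t,\dots,n-1$ can contribute to $K$. The index $s=n-1$ contributes at most one. For each of the
others, $(Z_s,Z_{s+1})$ is independent of $c$ and matches it with probability at most $2/m^2$. Hence
\begin{equation}
\EE[K\mid E_t]\le1+\frac{2t}{m^2}.
\label{eq:K}
\end{equation}
Since the minimax risk is at least the Bayes risk,
\begin{align*}
\Risk^{\sf rev}_{k,n}
&\step{a}{\ge}\sum_{t=0}^{n-2}\frac{\PP[E_t]}{3(\EE[K\mid E_t]+2)}
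\step{b}{\ge}\frac1{6en}\sum_{t=0}^{n-2}\frac{1}{3+2t/m^2}\\
&\step{c}{\ge}\frac{m^2}{12en}\log\Big(1+\frac{2(n-1)}{3m^2}\Big)
\step{d}{\ge}\frac{k^2}{192en}\log\Big(1+\frac n{k^2}\Big),
\end{align*}
where (a) combines Lemma~\ref{lmm:reduction} with Jensen's inequality; (b) uses \eqref{eq:Et} and
\eqref{eq:K}; (c) compares the sum with the integral over $[0,n-1]$; (d) uses $k/4\le m\le k/2$ and
$n-1\ge n/2$. As $192e<522$, this proves Theorem~\ref{thm:explicit}(ii), and with it
Theorem~\ref{thm:main}.

\section{Discussions and open problems}
\label{sec:discussion}

\paragraph{Higher-order chains.}
For a stationary chain of order $r$, the blocks of $r$ consecutive symbols form a stationary
first-order trajectory of length $n-r+1$ on $k^r$ states, each with $k$ possible successors.
Applying Lemmas~\ref{lmm:loops} and~\ref{lmm:visits} to this trajectory shows that the order-$r$
add-one estimator has risk at most $\log(1+a)+a\log(1+1/a)$, now with $a=k^{r+1}/(n-r+1)$. The
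matching lower bound for $r\ge2$ is a separate result of \cite{HJW21}, and is not reproved here.

\paragraph{Spectral gap.}
In \eqref{eq:key} the chain enters only through the law of $N_{X_n}$, and Lemma~\ref{lmm:visits}
treats the worst case. It would be interesting to see whether sharper bounds on the lower tail of
$N_{X_n}$ also simplify the gap-dependent upper bounds of \cite{HJW21}.

\paragraph{Stationarity.}
Both lemmas of Section~\ref{sec:upper} use stationarity, although the exchangeability of loops
does not. The argument therefore does not settle the question, raised in \cite{HJW21}, of whether
the same rate holds for an arbitrary initial distribution.

\end{document}
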